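# Time-Optimal Pure State Tomography with Pauli Measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that an unknown $n$-qubit pure state can be learned to infidelity $\epsilon$ in time $O(2^n/\epsilon)$, from nonadaptive Pauli measurements on $O(2^n/\epsilon)$ copies. Neither bound hides a logarithmic factor, and both are optimal even for learners with arbitrary measurements. The algorithm also works without a purity assumption. For any fixed $\gamma>0$ and any mixed state, the same resources produce a pure state with infidelity at most $(1+\gamma)\,\mathrm{opt}+\epsilon$, where $\mathrm{opt}$ is the least infidelity of any pure state. The main tool is an estimator for matrix elements $\langle u|\rho|v\rangle$ from nonadaptive Pauli data whose running time is *sublinear* in the dimension.

## 1 Introduction

In pure state tomography, a learner measures copies of an unknown $n$-qubit state $|\psi\rangle$ and must list the amplitudes of a state $|\hat\psi\rangle$ with $|\langle\hat\psi|\psi\rangle|^2\ge1-\epsilon$. For small enough $\epsilon$ and high constant success probability, this takes $\Omega(2^n/\epsilon)$ copies with any measurements [SSW25]. The same bound applies to running time: an algorithm that takes $T$ steps inspects the outcomes of at most $T$ copies, and the others need not be measured.

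Grewal, Gupta, He, Sen, and Singhal [GGHSS26] came within polylogarithmic factors of both bounds using *nonadaptive Pauli measurements*, in which each qubit is measured in an $X$, $Y$, or $Z$ basis chosen in advance. Cho and Kim [CK26] then obtained the optimal copy complexity with nearly linear running time, but their measurements use entangling gates. Both algorithms spend $2^n\,\mathrm{poly}(n)$ time at constant accuracy. Such an overhead is hard to avoid, since even one fast Walsh–Hadamard transform of the state vector costs $n2^n$ operations. We therefore ask:

> *Can a pure state be learned with only $O(1/\epsilon)$ operations per amplitude, and can this be done with Pauli measurements?*

We answer both questions positively. Time is counted in word operations and arithmetic operations on amplitudes (see Section 3).

**Theorem 1.** *Let $\epsilon,\delta\in(0,1)$. There is an algorithm that makes nonadaptive Pauli measurements on $O(2^n\log(2/\delta)/\epsilon)$ copies of an unknown $n$-qubit pure state $|\psi\rangle$, runs in time $O(2^n\log(2/\delta)/\epsilon)$, and with probability at least $1-\delta$ outputs $|\hat\psi\rangle$ with $|\langle\hat\psi|\psi\rangle|^2\ge1-\epsilon$.*

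The bounds compare as follows for constant $\delta$.

| Work | Measurement on each copy | Copies | Time |
|---|---|---|---|
| [GKKT20] | Pauli | $\widetilde O(3^n/\epsilon)$ | $\widetilde O(8^n/\epsilon)$ |
| [HKOT23, PSTW25] | entangling | $O(2^n/\epsilon)$ | $\mathrm{poly}(2^n,1/\epsilon)$ |
| [GGHSS26] | Pauli | $\widetilde O(2^n/\epsilon)$ | $\widetilde O(2^n/\epsilon)$ |
| [CK26] | Clifford, depth $O(\log n)$ | $O(2^n/\epsilon)$ | $O(2^n/\epsilon)+\widetilde O(2^n)$ |
| **Theorem 1** | **Pauli** | $O(2^n/\epsilon)$ | $O(2^n/\epsilon)$ |

To our knowledge, a running time of $O(2^n/\epsilon)$ for all $\epsilon$ was not previously known for any class of measurements.

Theorem 1 is the pure case of a stronger statement. For a density matrix $\rho$, let $\mathrm{opt}(\rho)=1-\lambda_{\max}(\rho)$, the least infidelity between $\rho$ and a pure state.

**Theorem 2.** *Let $\epsilon,\delta,\gamma\in(0,1]$. There is an algorithm that makes nonadaptive Pauli measurements on $O(\gamma^{-3}2^n\log(2/\delta)/\epsilon)$ copies of an arbitrary $n$-qubit state $\rho$, runs in time $O(\gamma^{-7}2^n\log(2/\delta)/\epsilon)$, and with probability at least $1-\delta$ outputs a unit vector $|\hat\psi\rangle$ with*
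$$1-\langle\hat\psi|\rho|\hat\psi\rangle\le(1+\gamma)\,\mathrm{opt}(\rho)+\epsilon .$$

Taking $\gamma=\epsilon$ gives fidelity at least $\lambda_{\max}(\rho)-2\epsilon$ in time $2^n\,\mathrm{poly}(1/\epsilon)$, with no assumption on the spectrum. All implied constants are absolute. They are large, and we have optimized neither them nor the powers of $\gamma$. We claim optimality for constant $\delta$ and $\gamma$.

### 1.1 Related Work

**Reconstruction along a tree.** We use the binary tree of prefixes from [GGHSS26]. An earlier inductive reconstruction is due to Pereira, Zambrano, and Delgado [PZD21]. Cho and Kim [CK26] glue two branches by estimating a $2\times2$ matrix linearly and taking its top eigenvector, and our gluing step extends theirs to larger matrices. Their algorithm needs only polylogarithmically many distinct measurement settings, an advantage ours does not share. Keeping several directions at each node is familiar from hierarchical tensor decompositions [Gra10] and matrix sketching [Lib13].

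**Leading eigenvectors of mixed states.** As reported in [CK26], the work [Han26] extends [GGHSS26] to the leading eigenvector of a mixed state. It uses nonadaptive Pauli measurements, with nearly linear copies and time at fixed accuracy and fixed spectral gap. Theorem 2 is linear in the dimension and needs no gap.

**Fidelity estimation.** Flammia and Liu [FL11] estimate fidelity with a known pure state in dimension $d$ using $O(d/\epsilon^2)$ Pauli measurements. Acharya, Dharmavarapu, Liu, and Yu [ADLY26] reduced this to $o(d^{0.9675})/\epsilon^2$ by analyzing the Pauli shadows of [HKP20]. For pure targets, Lemma 8 lowers their exponent to $\log_2(7/4)<0.808$. Evaluating even one shadow directly takes time at least $d$, however. Theorem 7 makes the running time sublinear as well, given query access to the target of the kind used in [Tan19].

## 2 Technical Overview

The proof has two parts. We reduce tomography to estimating matrix elements of the diagonal blocks of $\rho$, and then we give a sublinear-time estimator for these elements.

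### 2.1 Tomography via Matrix Element Estimation

A prefix $x\in\{0,1\}^{n-m}$ is a node of height $m$ in a binary tree. It indexes a $2^m\times2^m$ diagonal block $\rho_x$ of $\rho$. Working upward, we assign to each node a subspace of dimension $O(m^2/\gamma)$. To find it, we estimate $\rho_x$ on the direct sum of the two children's subspaces and keep the top eigenvectors.

We track how much of the top eigenvector of $\rho$ has been discarded. The discarded pieces are orthogonal, so their squared norms add. Height $m$ multiplies the current loss by $1+O(\gamma/m^2)$, and an error budget of $O(\epsilon/m^2)$ covers its statistical noise. The total loss therefore has no dependence on $n$.

There are $2^{n-m}$ nodes of height $m$. If each required $2^m$ operations, the whole tree would require $n2^n$. We instead spend $2^{0.97m}\mathrm{poly}(m)/\epsilon$ operations per node on average, so the total is
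$$\frac{2^n}{\epsilon}\sum_{m\ge1}\mathrm{poly}(m)\,2^{-0.03m}=O(2^n/\epsilon).$$
At constant accuracy, this means gluing vectors without reading most of their entries.

### 2.2 Matrix Element Estimation

To estimate $u^\dagger\rho_xv$, we split the $m$ qubits into a *middle* of $s\approx5m/6$ qubits and a *tail* of $k\approx m/6$ qubits. The tail is measured in random Pauli bases. We show that this costs a factor $(7/4)^k$ in variance, and the gap between $7/4$ and $2$ is the source of our savings in copies.

On the middle qubits, we group the matrix indices $(y,y')$ by their *direction* $a=y\oplus y'$. Measuring $X$ or $Y$ on the support of $a$, and $Z$ elsewhere, gives unbiased estimates of the entries in direction $a$. The vectors $u,v$ induce a distribution $\mu$ on directions. It suffices to examine a single direction $a\sim\mu$, provided it has been measured a number of times proportional to $1/\mu(a)$.

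The measurements must be fixed before $\mu$ is known. We therefore rank the directions randomly, give the $j$th a number of copies proportional to $1/j$, and later draw $a\sim\mu$ in a way correlated with the ranking. This allocation plays the role of the multiscale sampling in [GGHSS26]. The coupling is the exponential-clock construction used by Li and El Gamal [LE18].

**Time efficiency.** One direction still involves all amplitudes of $u$ and $v$. But the $Z$ outcomes of a copy confine its contribution to a subcube. We cut each direction into small *tiles* that respect these subcubes, sample one tile by its weight, and run fast transforms only inside it. The reweighting does little harm to the variance, because each copy contributes to few tiles. Directions with few $Z$ measurements are an exception, but they are rare enough to be given extra copies.

## 3 Preliminaries

### 3.1 Notation

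We write $\|\cdot\|$ for the Euclidean and operator norms, and $\|\cdot\|_F$ for the Frobenius norm. Eigenvalues are listed in decreasing order. For a vector $u$ and a bit string $y$, let $u_y=(\langle y|\otimes I)u$. For the unknown state $\rho$ and a prefix $x$, let
$$\rho_x=(\langle x|\otimes I)\,\rho\,(|x\rangle\otimes I),\qquad p_x=\operatorname{Tr}\rho_x .$$
Neither $u_y$ nor $\rho_x$ is normalized. Sums involving $1/p_x$ omit the prefixes with $p_x=0$.

A *query* to $u\in\mathbb C^{2^m}$ takes a string $y$ of length at most $m$ and returns $\|u_y\|^2$. If $y$ has length $m$, the query also returns the amplitude $u_y$.

### 3.2 Model of Computation

We use a random-access machine whose words can hold an $n$-bit string or the index of a copy. A Pauli setting and its outcome thus occupy $O(1)$ words. Word operations have unit cost, as do real arithmetic, comparisons, square roots, logarithms, and uniform random draws. This is the usual convention under which a length-$d$ Walsh–Hadamard transform costs $O(d\log d)$. Our bounds count these operations rather than bit operations, and they include generating the settings and writing the output.

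We use the standard guarantee for Jacobi's eigenvalue method [GV13, §8.5].

**Fact 3.** *Given a Hermitian $j\times j$ matrix $H$ and $R\ge2$, one can find in time $O(j^4\log R)$ a unitary $U$ and a real diagonal $D$ with $\|H-UDU^\dagger\|_F^2\le\|H\|_F^2/R$.*

Indeed, a rotation that removes the largest off-diagonal entry costs $O(j^2)$ and multiplies the squared off-diagonal Frobenius norm by at most $1-2/j^2$.

## 4 The Algorithm

For each node $x$ of height $m$ we construct a matrix $V_x$ with $2^m$ rows and orthonormal columns. At a leaf, $V_x=(1)$. At an internal node, put
$$W_x=\begin{pmatrix}V_{x0}&0\\0&V_{x1}\end{pmatrix},\qquad M_x=W_x^\dagger\rho_xW_x,\qquad V_x=W_xA_x ,$$
where the columns of $A_x$ are the top eigenvectors of an estimate of $M_x$. Only the small matrices $A_x$ are stored.

The parameters at height $m\ge1$ are
$$r_m=\left\lceil 40m^2/\gamma\right\rceil,\qquad R_m=\left\lceil 2\cdot10^5\,m^2r_m^3/\epsilon\right\rceil,$$
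and $t_m$, the least odd integer that is at least $32\ln(2^m/\delta)$. Each $A_x$ has at most $r_m$ columns, so $M_x$ has order at most $2r_m$.

This representation supports fast queries. If $u=W_xg$ and $g=(g_0,g_1)$ is split according to the two blocks, then $u_b=V_{xb}g_b$ for $b\in\{0,1\}$. Unless $xb$ is a leaf, this equals $W_{xb}(A_{xb}g_b)$, and we can continue down the tree. Since all these matrices are isometries, $\|u_y\|$ is the norm of the coefficient vector reached at $xy$. At a leaf, that coefficient is the amplitude. Hence a query to a column of $W_x$ costs $O(mr_m^2)$.

### 4.1 Gluing Branches and Error Accumulation

#### 4.1.1 The Loss at One Node

The first lemma bounds how much of a rank-one component is lost when we truncate a noisy matrix.

**Lemma 4.** *Suppose $M\succeq ff^\dagger$ and $\operatorname{Tr}M\le p$, where $p>0$. Put $\Delta=p-\|f\|^2$. Let $\hat M$ be Hermitian with $\|\hat M-M\|\le e$, and let $Q$ project onto its top $r\ge1$ eigenvectors, with $Q=I$ if its order is at most $r$. Then*
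$$\|(I-Q)f\|^2\le\frac{10\Delta}{r}+\frac{19re^2}{p}.$$

*Proof.* Let $\beta=\|(I-Q)f\|^2$, and assume $\beta>0$. The matrix $N=M-ff^\dagger$ is positive semidefinite with trace at most $\Delta$. Weyl's inequality gives $\lambda_{r+1}(M)\le\lambda_r(N)\le\Delta/r$. Hence the eigenvalues of $\hat M$ on the range of $I-Q$ lie in $[-e,\Delta/r+e]$. The unit vector $g=(I-Q)f/\sqrt\beta$ therefore satisfies
$$\|Mg\|\le\theta:=\Delta/r+2e .$$

Since $g^\dagger Mg=\beta+g^\dagger Ng$, both $\beta$ and $g^\dagger Ng$ are at most $\theta$. In particular $\|Ng\|^2\le\|N\|\,g^\dagger Ng\le\Delta\theta$. The identity $\sqrt\beta f=Mg-Ng$ now gives $\beta\|f\|^2\le2\theta^2+2\Delta\theta$. Adding $\beta\Delta\le\theta\Delta$ yields
$$\beta p\le2\theta^2+3\Delta\theta .$$
Finally, $\theta^2\le2\Delta^2/r^2+8e^2$ and $\Delta\theta\le2\Delta^2/r+re^2$. Thus $\beta p\le10\Delta^2/r+19re^2$, and the claim follows from $\Delta\le p$. ∎

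At the root we keep a single vector, and we use the following lemma, proved in Appendix A.

**Lemma 5.** *Suppose $M\succeq0$, $\operatorname{Tr}M\le1$, and $\lambda_1(M)\ge1-\Delta$. Let $g$ be a top unit eigenvector of a Hermitian $\hat M$ with $\|\hat M-M\|\le e$. Then for every $r\ge1$,*
$$1-g^\dagger Mg\le(1+1/r)\Delta+8re^2 .$$

#### 4.1.2 Algorithmic Gluing

We estimate all matrices $M_x$ of one height from shared data, using the procedures Round and Estimate of Theorem 7 below.

**Lemma 6.** *Fix $m$ and the matrices at all lower heights. From $t_mR_m$ fresh independent runs of $\mathrm{Round}(n,m)$, one can compute Hermitian matrices $\hat M_x$ for all $x\in\{0,1\}^{n-m}$, with their eigendecompositions, such that with probability at least $1-2^{-m}\delta$,*
$$\sum_x\frac{\|\hat M_x-M_x\|^2}{p_x}\le\frac{\epsilon}{76\,m^2r_m}.\tag{1}$$
*The running time is $O(t_mR_m\cdot mr_m^4\,2^{n-0.03m})$.*

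*Proof.* We drop the subscript $m$. Divide the rounds into $t$ batches of $R$. For each round, each node $x$, and each pair $u,v$ of columns of $W_x$, run Estimate. Averaging within batch $i$ gives matrices $M_x^{(i)}$. By Theorem 7, each entry has mean squared error at most $(p_x^2+2^{m-n}p_x)/R$. Therefore
$$\mathbb E\sum_x\frac{\|M_x^{(i)}-M_x\|_F^2}{p_x}\le\frac{4r^2}{R}\sum_x\left(p_x+2^{m-n}\right)\le\frac{8r^2}{R}.$$

Call a batch *good* if this weighted error is at most $64r^2/R$. By Markov's inequality, each batch is good with probability at least $7/8$. By Hoeffding's inequality, at least $3t/4$ batches are good except with probability $e^{-t/32}\le2^{-m}\delta$. Assume this event.

Take the median over batches of the real part and of the imaginary part of every entry. In each real coordinate, at least $t/2$ batches are at least as far from the truth as the median, and at least $t/4$ of these are good. So the median's squared error is at most $4/t$ times the sum of the good batches' squared errors. Let $H_x$ be the Hermitian part of the matrix of medians. Taking the Hermitian part cannot increase the Frobenius error, so summing over coordinates gives
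$$\sum_x\frac{\|H_x-M_x\|_F^2}{p_x}\le\frac{256r^2}{R}.$$

Apply Fact 3 to $H_x$ and set $\hat M_x=UDU^\dagger$. Since $\|M_x\|_F\le p_x$,
$$\|\hat M_x-M_x\|\le2\|H_x-M_x\|_F+p_x/\sqrt R .$$
The left side of (1) is thus at most $(2048r^2+2)/R$, and (1) follows from the choice of $R$.

For the running time, bucket the $O(2^{n-0.03m})$ records of a round by prefix. A node with $N_x$ records makes at most $4r^2$ calls to Estimate, each costing $O(mr^2\,2^{0.97m}+mN_x)$ including queries. The sum over nodes is $O(mr^4\,2^{n-0.03m})$ per round. The medians take linear time by selection, and the diagonalizations take $O(2^{n-m}r^4\log R)$. Both fit within the stated bound. ∎

### 4.2 The Overall Algorithm

> **Algorithm 1: Measure$(n,\epsilon,\delta,\gamma)$**
>
> 1. For each $m=1,\dots,n$, generate the settings of $t_mR_m$ independent runs of Round$(n,m)$.
> 2. Measure a fresh copy of $\rho$ in each setting.

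> **Algorithm 2: Reconstruct**
>
> 1. For $m=1,\dots,n$:
>    - Compute the matrices $\hat M_x$ of height $m$ by Lemma 6.
>    - If $m<n$, let $A_x$ consist of the top $r_m$ eigenvectors of $\hat M_x$, or all of them if there are fewer.
>    - If $m=n$, let $A_\emptyset$ be a top eigenvector of $\hat M_\emptyset$.
> 2. Expand $|\hat\psi\rangle=W_\emptyset A_\emptyset$ from the root to the leaves, and output its amplitudes.

*Proof of Theorem 2.* Different heights use independent data. By Lemma 6 and a union bound, (1) holds at every height with probability at least $1-\delta$. Assume that it does.

Let $\phi$ be a top eigenvector of $\rho$, scaled so that $\|\phi\|^2=\lambda_{\max}(\rho)$. Then $\rho\succeq\phi\phi^\dagger$. Define
$$L_m=1-\sum_{x\in\{0,1\}^{n-m}}\|V_x^\dagger\phi_x\|^2\quad(0\le m<n),\qquad L_n=1-\langle\hat\psi|\rho|\hat\psi\rangle .$$
In particular, $L_0=\mathrm{opt}(\rho)$.

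For $x$ of height $m\ge1$, put $f_x=W_x^\dagger\phi_x$. Then $M_x\succeq f_xf_x^\dagger$ and $\operatorname{Tr}M_x\le p_x$. Also $\|f_x\|^2=\|V_{x0}^\dagger\phi_{x0}\|^2+\|V_{x1}^\dagger\phi_{x1}\|^2$, so
$$\sum_x\left(p_x-\|f_x\|^2\right)=L_{m-1}.$$
For $m<n$, the identity $V_x^\dagger\phi_x=A_x^\dagger f_x$ gives
$$L_m-L_{m-1}=\sum_x\|(I-A_xA_x^\dagger)f_x\|^2 .$$
Nodes with $p_x=0$ have $f_x=0$. Applying Lemma 4 at the other nodes and using (1), we obtain
$$L_m\le\left(1+\frac{10}{r_m}\right)L_{m-1}+\frac{\epsilon}{4m^2}.\tag{2}$$
At the root, $\lambda_1(M_\emptyset)\ge\|f_\emptyset\|^2=1-L_{n-1}$, so Lemma 5 with $r=r_n$ gives (2) for $m=n$ as well.

We have $\prod_m(1+10/r_m)\le e^{\gamma\pi^2/24}\le1+\gamma$. Iterating (2) therefore yields
$$L_n\le(1+\gamma)\left(\mathrm{opt}(\rho)+\frac{\pi^2\epsilon}{24}\right)\le(1+\gamma)\,\mathrm{opt}(\rho)+\epsilon .$$

It remains to add up the costs. Since $t_mR_m=O(m^9\gamma^{-3}\log(2/\delta)/\epsilon)$, the number of copies and the time spent on all heights are, respectively,
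$$O\!\left(\frac{2^n\log(2/\delta)}{\gamma^3\epsilon}\sum_{m\ge1}m^{9}2^{-0.03m}\right)
\quad\text{and}\quad
O\!\left(\frac{2^n\log(2/\delta)}{\gamma^7\epsilon}\sum_{m\ge1}m^{18}2^{-0.03m}\right).$$
Both series converge. The final expansion performs one small matrix–vector product per node, for a total cost of $O(\sum_m2^{n-m}r_m^2)=O(2^n/\gamma^2)$. ∎

Theorem 1 follows by taking $\rho=|\psi\rangle\langle\psi|$ and $\gamma=1$.

## 5 Matrix Element Estimation

We now construct the estimator used in Lemma 6. A *record* is a measurement setting together with its outcome.

**Theorem 7.** *For $1\le m\le n$, there is a randomized nonadaptive Pauli measurement scheme $\mathrm{Round}(n,m)$ that uses $O(2^{n-0.03m})$ copies, is generated in time $O(2^{n-0.03m})$, and always measures the first $n-m$ qubits in the $Z$ basis.*

*There is also an algorithm $\mathrm{Estimate}$ with the following guarantee. Fix any $n$-qubit state $\rho$, prefix $x\in\{0,1\}^{n-m}$, and unit vectors $u,v\in\mathbb C^{2^m}$. Given access to the round's random choices and its $N_x$ records with prefix outcome $x$, the algorithm returns $\zeta\in\mathbb C$ with*
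$$\mathbb E\,\zeta=u^\dagger\rho_xv,\qquad\mathbb E|\zeta|^2\le p_x^2+2^{m-n}p_x .$$
*It makes $O(2^{0.97m})$ queries to $u$ and $v$, and takes additional time $O(2^{0.97m}+mN_x)$.*

For example, take $m=n$ and $u=v$, and average $O(1/\epsilon^2)$ rounds. This estimates fidelity with any pure target to within $\epsilon$ using $O(d^{0.97}/\epsilon^2)$ copies, queries, and time, where $d=2^n$.

The proof uses two lemmas. For the first, measure each of $k$ qubits in an independent uniformly random Pauli basis, and let $b=(b_1,\dots,b_k)$ be the observed eigenstates. The associated shadow [HKP20] is
$$S_b=\bigotimes_{j=1}^k\left(3|b_j\rangle\langle b_j|-I\right).$$

**Lemma 8.** *For every state of the $k$ measured qubits and all $u,v\in\mathbb C^{2^k}$,*
$$\mathbb E\,|u^\dagger S_bv|^2\le(7/4)^k\|u\|^2\|v\|^2 .$$

The second lemma is a finite form of the coupling in [LE18].

**Lemma 9.** *Let $\mu$ be a distribution on a finite set, and let the variables $T_a$ be independent exponentials of mean one. Let $a^*$ minimize $T_a/\mu(a)$ over the support of $\mu$. Then $a^*\sim\mu$. Moreover, for $\mu(a)>0$ and $a'\ne a$,*
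$$\Pr[T_{a'}<T_a\mid a^*=a]\le\mu(a).$$

We prove Lemma 8 in Section 5.3 and Lemma 9 in Appendix A.

### 5.1 The Estimator

Divide the last $m$ qubits into $s$ middle qubits followed by $k$ tail qubits. Set
$$k=\lfloor m/6\rfloor,\quad s=m-k,\quad \ell=\lceil s\log_2(3/2)\rceil,\quad\kappa=(7/4)^k,\quad\Lambda=2^{n-m}(s+2)\kappa .$$
For $0\le h\le s$, put $D_h=\binom sh$ and $w_h=\max(1,2^{h-\ell})$. We write $|a|$ for the Hamming weight of $a$.

> **Algorithm 3: Round$(n,m)$**
>
> 1. For each direction $a\in\{0,1\}^s$, draw an independent exponential $T_a$ of mean one.
> 2. Sort the directions of each Hamming weight by increasing $T_a$. Let $\operatorname{rank}(a)\in\{1,\dots,D_{|a|}\}$ be the position of $a$.
> 3. For each $a$, independently generate $n_a=\lceil\Lambda w_{|a|}D_{|a|}/\operatorname{rank}(a)\rceil$ settings as follows.
>    - Use $Z$ on the first $n-m$ qubits.
>    - On middle qubit $j$, use $Z$ if $a_j=0$, and a uniform choice of $X$ or $Y$ if $a_j=1$.
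>    - On each tail qubit, use a uniform choice of $X$, $Y$, or $Z$.

The choice of $\ell$ ensures that $\sum_hw_hD_h\le2^s+3^s/2^\ell\le2^{s+1}$. Each harmonic sum over ranks is at most $s+1$, so
$$\sum_an_a\le2^s+\Lambda(s+1)2^{s+1}=O\!\left(m^2\,2^n(7/8)^k\right).\tag{3}$$
This is $O(2^{n-0.03m})$, because $\frac16\log_2(8/7)>0.032$.

**One record.** Fix $x,u,v$. For $y,y'\in\{0,1\}^s$, define the $2^k\times2^k$ block
$$B_{y,y'}=(\langle y|\otimes I)\,\rho_x\,(|y'\rangle\otimes I).$$
Consider a record of direction $a$. Let $c\in\{0,1\}^s$ indicate the middle qubits measured in the $Y$ basis. Let $o_j\in\{\pm1\}$ be the outcomes at positions with $a_j=1$, let $z_j\in\{0,1\}$ be the outcomes at positions with $a_j=0$, and let $b$ be the tail outcome.

The record *matches* $y$ if its prefix outcome is $x$ and $z_j=y_j$ whenever $a_j=0$. Define
$$\chi(y)=\mathbf 1[\text{the record matches }y]\cdot(-i)^{|c|}(-1)^{c\cdot y}\prod_{j:a_j=1}o_j .$$
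We claim that
$$\mathbb E[\chi(y)S_b]=B_{y,y\oplus a}.\tag{4}$$
Both sides are linear in $\rho_x$, so it suffices to check tensor products of $2\times2$ matrices. For these, the identity factors over qubits. Let $\sigma$ be one factor.

- A middle qubit with $a_j=0$ contributes $\langle y_j|\sigma|y_j\rangle$.
- A middle qubit with $a_j=1$ contributes $\frac12\operatorname{Tr}(X\sigma)-\frac i2(-1)^{y_j}\operatorname{Tr}(Y\sigma)=\langle y_j|\sigma|1-y_j\rangle$.
- A tail qubit contributes $\frac13\sum_b\langle b|\sigma|b\rangle(3|b\rangle\langle b|-I)=\sigma$, where the sum is over the six Pauli eigenstates.

This proves (4).

**One tile.** Let $J_a$ be the set of the first $\min(|a|,\ell)$ positions at which $a$ equals one. Partition $\{0,1\}^s$ into subcubes by fixing all coordinates outside $J_a$. These subcubes, labeled by $a$, are the *tiles of direction $a$*. For such a tile $G$, define
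$$q_G=\sum_{y\in G}\|u_y\|^2\|v_{y\oplus a}\|^2,\qquad
\tau_G=\sum_{y\in G}u_y^\dagger B_{y,y\oplus a}v_{y\oplus a},\qquad
Y_G=\sum_{y\in G}\chi(y)\,u_y^\dagger S_bv_{y\oplus a}.$$

Summing over the tiles of all directions gives $\sum_Gq_G=1$ and $\sum_G\tau_G=u^\dagger\rho_xv$. By Cauchy–Schwarz, $|\tau_G|^2\le q_G\sum_{y\in G}\|B_{y,y\oplus a}\|_F^2$. Hence $\tau_G=0$ whenever $q_G=0$, and
$$\sum_{G:\,q_G>0}\frac{|\tau_G|^2}{q_G}\le\|\rho_x\|_F^2\le p_x^2 .\tag{5}$$

A record of direction $a$ matches either every point of $G$ or none of them. Let $\pi_G$ be the probability that it matches. A record with prefix outcome $x$ matches exactly $w_{|a|}$ tiles of its direction, so
$$\sum_{G\text{ of direction }a}\pi_G=w_{|a|}\,p_x .\tag{6}$$

**Lemma 10.** *For a record and a tile $G$ of the same direction, $\mathbb E\,Y_G=\tau_G$ and $\mathbb E|Y_G|^2\le\kappa\pi_Gq_G$.*

*Proof.* The mean follows from (4). For the second moment, note that
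$$|Y_G|^2=\mathbf 1[\text{match}]\cdot\Big|\sum_{y\in G}(-1)^{c\cdot y}\,u_y^\dagger S_bv_{y\oplus a}\Big|^2 .$$
This expression does not involve the signs $o_j$. Summing over those signs traces out the middle qubits in the support of $a$. Hence the joint distribution of the prefix outcome, $z$, and $b$ does not depend on $c$.

The string $c$ is uniform on the support of $a$, and distinct points of $G$ differ within that support. Averaging over $c$ therefore removes the cross terms:
$$\mathbb E|Y_G|^2=\sum_{y\in G}\mathbb E\left[\mathbf 1[\text{match}]\,|u_y^\dagger S_bv_{y\oplus a}|^2\right].$$
Conditioned on a match, the tail is in some $k$-qubit state and its bases are still uniform. Lemma 8 bounds the sum by $\pi_G\kappa q_G$. ∎

> **Algorithm 4: Estimate$(x,u,v)$**
>
> 1. Compute $\mu(a)=\sum_{y\in\{0,1\}^s}\|u_y\|^2\|v_{y\oplus a}\|^2$ for every $a$.
> 2. Let $a^*$ minimize $T_a/\mu(a)$ over the support of $\mu$.
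> 3. Draw a tile $G$ of direction $a^*$ with probability $q_G/\mu(a^*)$.
> 4. Return $\displaystyle\zeta=\frac1{q_G\,n_{a^*}}\sum_{i=1}^{n_{a^*}}Y_G^{(i)}$, where $i$ runs over the records of direction $a^*$.

Records whose prefix outcome is not $x$ contribute zero and are not read.

*Proof of the moment bounds in Theorem 7.* By Lemma 9, tile $G$ is selected with probability $q_G$. Conditioned on the variables $T_a$ and on $G$, the records in step 4 are independent and obey Lemma 10. Thus
$$\mathbb E\,\zeta=\sum_{G:\,q_G>0}q_G\cdot\frac{\tau_G}{q_G}=u^\dagger\rho_xv .$$

Under the same conditioning, the second moment of $\zeta$ is at most $|\tau_G|^2/q_G^2+\kappa\pi_G/(q_Gn_{a^*})$. Given $a^*$, the tile is independent of the variables $T_a$. Averaging, and using (5) and (6), we get
$$\mathbb E|\zeta|^2\le p_x^2+\kappa p_x\sum_{a:\,\mu(a)>0}w_{|a|}\,\mathbb E\!\left[1/n_a\mid a^*=a\right].$$

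Lemma 9 gives $\mathbb E[\operatorname{rank}(a)\mid a^*=a]\le1+D_{|a|}\mu(a)$. By the definition of $n_a$, the last sum is therefore at most
$$\frac1\Lambda\sum_a\left(\frac1{D_{|a|}}+\mu(a)\right)=\frac{s+2}{\Lambda}=\frac{2^{m-n}}{\kappa}.$$
This proves $\mathbb E|\zeta|^2\le p_x^2+2^{m-n}p_x$. ∎

### 5.2 Time Efficiency

Generating a round takes $O(s2^s)$ time for sorting and $O(m)$ time per setting. By (3), the total is $O(2^{n-0.03m})$.

For steps 1–3 of Estimate, query $\|u_y\|^2$ and $\|v_y\|^2$ for all $y\in\{0,1\}^s$. The array $\mu$ is their XOR convolution, which Walsh–Hadamard transforms compute in time $O(s2^s)$. Finding $a^*$, computing the weights of its tiles, and drawing $G$ take no longer.

For step 4, write the points of $G$ as $y^0\oplus\xi$, where $y^0$ vanishes on $J_{a^*}$ and $\xi$ is supported on $J_{a^*}$. Then $\chi(y^0\oplus\xi)=\chi(y^0)(-1)^{c\cdot\xi}$. We evaluate the whole sum in four stages.

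1. Form a table indexed by $b$ and by the restriction of $c$ to $J_{a^*}$. It has at most $2^\ell6^k$ entries. Scan the $N_x$ records, and for each record of direction $a^*$ add $\chi(y^0)$ to its entry.
2. For each $b$, apply a Walsh–Hadamard transform in the other index. Entry $(y,b)$ now holds the sum of $\chi(y)$ over the records with tail outcome $b$.
3. For each $y\in G$, apply the linear map $\mathbb C^6\to\mathbb C^{2\times2}$ given by $e_{b_j}\mapsto3|b_j\rangle\langle b_j|-I$ along each of the $k$ tail indices. This produces the matrix $C_y=\sum_i\chi^{(i)}(y)S_{b^{(i)}}$.
4. Query the amplitudes of $u_y$ and $v_{y\oplus a^*}$ for $y\in G$. Then compute $\sum_{y\in G}u_y^\dagger C_yv_{y\oplus a^*}$, which equals $\sum_iY_G^{(i)}$.

Altogether, Estimate makes $O(2^s+2^{\ell+k})$ queries and takes additional time $O(s2^s+m2^\ell6^k+mN_x)$. We have $s\le5m/6+1$ and
$$2^\ell6^k\le2(3/2)^m4^k\le2\cdot2^{0.92m}.$$
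Both costs are therefore within the bounds of Theorem 7, whose proof is now complete. ∎

### 5.3 Proof of Lemma 8

We may assume that $u$ and $v$ are unit vectors. Let $\sigma$ be the measured state. On three qubits, let $F_{ij}$ swap qubits $i$ and $j$, and define
$$\Gamma=\frac13\sum_b|b\rangle\langle b|\otimes(3|b\rangle\langle b|-I)\otimes(3|b\rangle\langle b|-I),\qquad K=\Gamma F_{23},$$
where the sum is over the six Pauli eigenstates. Since $|u^\dagger S_bv|^2=(u\otimes v)^\dagger(S_b\otimes S_b)(v\otimes u)$, regrouping the tensor factors by qubit gives
$$\mathbb E|u^\dagger S_bv|^2=\operatorname{Tr}\!\left[(\sigma\otimes uu^\dagger\otimes vv^\dagger)\,K^{\otimes k}\right].\tag{7}$$

Substitute $|b\rangle\langle b|=(I\pm P)/2$ with $P\in\{X,Y,Z\}$. The terms of odd degree in $P$ cancel. Using $\sum_PP_iP_j=2F_{ij}-I$, we find
$$\Gamma=\frac14\Big(I+\sum_P(P_1P_2+P_1P_3+3P_2P_3)\Big)=\frac{F_{12}+F_{13}+3F_{23}}2-I .$$

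On the symmetric subspace of the three qubits, $K=\frac32I$. The orthogonal complement has total spin $1/2$, so $F_{12}+F_{13}+F_{23}=0$ there. On that complement, $\Gamma=F_{23}-I$ and $K=I-F_{23}$. Let $\Pi_{\rm sym}$ project onto the symmetric subspace, and let $\Pi^-=(I-F_{23})/2$. These two projectors are orthogonal, so
$$0\preceq K=\tfrac32\Pi_{\rm sym}+2\Pi^-\preceq\tfrac32I+\tfrac12\Pi^-=I\otimes C,\qquad C=\tfrac74I-\tfrac14F,$$
where $F$ is the two-qubit swap. Tensor powers preserve the order of positive semidefinite matrices. Hence (7) is at most $(u\otimes v)^\dagger C^{\otimes k}(u\otimes v)$.

The operator $C$ has norm $2$, but we evaluate it only on a product vector. Let $C'$ be the partial transpose of $C$ on its second qubit, and let $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. Then $C'=\frac74I-\frac12|\Phi\rangle\langle\Phi|$, which has norm $7/4$. Therefore
$$(u\otimes v)^\dagger C^{\otimes k}(u\otimes v)=(u\otimes\bar v)^\dagger(C')^{\otimes k}(u\otimes\bar v)\le(7/4)^k .\qquad∎$$

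## A Deferred Proofs

*Proof of Lemma 5.* Let $h$ be a top unit eigenvector of $M$. Put $\alpha=\sqrt{1-|g^\dagger h|^2}$ and $\beta=\lambda_1(M)-g^\dagger Mg$. The matrix $gg^\dagger-hh^\dagger$ has trace norm $2\alpha$. Since $g^\dagger\hat Mg\ge h^\dagger\hat Mh$,
$$\beta\le\operatorname{Tr}\big[(\hat M-M)(gg^\dagger-hh^\dagger)\big]\le2e\alpha .$$

If $\Delta\ge1/4$, then $\beta\le2e\le\Delta/r+re^2/\Delta\le\Delta/r+4re^2$.

If $\Delta<1/4$, then $\lambda_1(M)>3/4$ and every other eigenvalue is below $1/4$. Hence $\alpha^2/2\le\beta\le2e\alpha$, which gives $\alpha\le4e$ and $\beta\le8e^2$.

In both cases, $1-g^\dagger Mg\le\Delta+\beta\le(1+1/r)\Delta+8re^2$. ∎

*Proof of Lemma 9.* Fix $a$ with $\mu(a)>0$, and put $t=T_a/\mu(a)$. Up to a null event, $a^*=a$ exactly when $T_{a'}>\mu(a')t$ for all $a'\ne a$. The density of $t$ on this event is
$$\mu(a)e^{-\mu(a)t}\prod_{a'\ne a}e^{-\mu(a')t}=\mu(a)e^{-t}.$$
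Thus $\Pr[a^*=a]=\mu(a)$, and conditioned on $a^*=a$ the variable $t$ is exponential with mean one.

Now condition on $t$ as well. By memorylessness, $T_{a'}$ equals $\mu(a')t$ plus an exponential of mean one. It is therefore smaller than $T_a=\mu(a)t$ with probability at most $\mu(a)t$. Averaging over $t$ gives the bound $\mu(a)$. ∎
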